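\documentclass{article}
\usepackage[OT2,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[a4paper,margin=2.5cm]{geometry}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
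\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cPic}{\mathcal Pic}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\renewcommand{\phi}{\varphi}

\title{K\"ahler forms on Shafarevich--Tate twists\\ of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\colon X\to B$ be a Lagrangian fibration of an irreducible hyperk\"ahler manifold, and let $\phi$ be a class in its Shafarevich--Tate group that is torsion modulo the identity component. Abasheva proved that the twist $X^\phi$ is K\"ahler and that, for projective $X$, it is projective exactly when $\phi$ is torsion. We give a short proof of both statements, with no smoothness assumption on $B$. The gluing maps of $X^\phi$ can be chosen to preserve a given K\"ahler form of $X$ up to $\partial\bar\partial$-exact terms, and a partition of unity on $B$ then produces a K\"ahler form on $X^\phi$.
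\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions}

\begin{definition}
A simply connected compact K\"ahler manifold $X$ of dimension $2n$ is {\em irreducible hyperk\"ahler} if $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. A {\em Lagrangian fibration} is a surjective morphism $\pi\colon X\to B$ onto a normal variety whose fibers are connected and whose general fiber is Lagrangian.
\end{definition}

We write $X_U=\pi^{-1}(U)$ for $U\subset B$. Let $B^\circ\subset B^{reg}$ be the dense Zariski open set of regular values of $\pi$. The fibers over $B^\circ$ are complex tori, and we call them the {\em smooth fibers}.

\begin{definition}
A holomorphic vector field on $X_U$ is {\em vertical} if it is tangent to the smooth fibers. Vertical fields form a sheaf $\cV=\pi_*T_{X/B}$ on $B$.
\end{definition}

A vertical field $v$ annihilates the functions coming from $B$. Hence the flow $\exp(tv)$ of the real field $v+\bar v$ preserves every fiber and exists for all $t$. It acts on the smooth fibers by translations, so $\exp(v+w)=\exp(v)\circ\exp(w)$.

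\begin{definition}
Let $\cA=Aut^0_{X/B}$ be the image sheaf of $\exp\colon\cV\to Aut_{X/B}$. The {\em Shafarevich--Tate group} of $\pi$ is $\Sha=H^1(B,\cA)$. Its {\em identity component} $\Sha^0$ is the image of $H^1(B,\cV)$. We put
$$
\Sha'=\{\phi\in\Sha\mid r\phi\in\Sha^0\text{ for some integer }r>0\}.
$$
\end{definition}

For an open cover $B=\bigcup U_i$ we abbreviate $U_{ij}=U_i\cap U_j$, $X_i=X_{U_i}$, $X_{ij}=X_{U_{ij}}$, and likewise for other spaces over $B$.

\begin{definition}
Let $(\phi_{ij})$ be a \v{C}ech cocycle representing $\phi\in\Sha$. The {\em twist} $X^\phi\to B$ is the compact complex manifold glued from the $X_i$ along the maps $\phi_{ij}$. Thus it has charts $\kappa_i\colon X^\phi_i\xrightarrow{\sim}X_i$ over $U_i$ with $\kappa_j=\phi_{ij}\circ\kappa_i$.
\end{definition}

Cohomologous cocycles give isomorphic twists. As $\cA$ is commutative, all twists share the same sheaf $\cA$, and $(X^\phi)^\psi\simeq X^{\phi+\psi}$. These definitions agree with those of \cite[\S1.1, \S2.2]{Aba}.

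\subsection{Statement of the results}

Our purpose is to give a simple proof of the main theorem of \cite{Aba}.

\begin{theor}[Abasheva; proved in \ref{proof projective} and \ref{proof kahler}]
\label{main}
Let $X$ be an irreducible hyperk\"ahler manifold, $\pi\colon X\to B$ a Lagrangian fibration, and $\phi\in\Sha'$.
\begin{enumerate}
\item The manifold $X^\phi$ admits a K\"ahler metric.
\item If $X$ is projective, then $X^\phi$ is projective precisely when $\phi$ has finite order.
\end{enumerate}
\end{theor}

For $\phi\in\Sha^0$ and under a genericity condition, K\"ahlerness goes back to Markman \cite{Mar} in the $K3^{[n]}$ case and to Abasheva--Rogov \cite{AR}. We know of two proofs without that condition, and both approach $X^\phi$ as a limit of K\"ahler manifolds. The proof in \cite{Aba} uses the Torelli theorems, a study of limits of Lagrangian fibrations in Douady spaces, and the decomposition of the positive cone into K\"ahler chambers. Soldatenkov and Verbitsky \cite{SV} treat $\phi\in\Sha^0$. They obtain a Hermitian symplectic form from the Hahn--Banach theorem. They then extend Huybrechts' theorem on non-separated points of the Teichm\"uller space to show that the twist is of Fujiki class $\mathcal C$, and conclude by a theorem of Chiose \cite{Chi}.

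We work with one twist at a time and write down a K\"ahler form on it. Deformation theory, periods and the Beauville--Bogomolov--Fujiki form do not appear. The construction gives the following refinement of part (1).

\begin{theor}[\ref{proof kahler}]
\label{refined}
In the setting of Theorem \ref{main}, let $\omega$ be any K\"ahler form on $X$. For a suitable cocycle representing $\phi$, the twist $X^\phi$ carries a K\"ahler form which equals $\omega+\ddb u_i$ in each chart $X_i$, where $u_i$ is a smooth real function.
\end{theor}

\subsubsection{Sources of the argument.} The model for our proof is the classical K\"ahler criterion for twists of smooth torus fibrations and of elliptic surfaces; see Blanchard \cite{Bla}, Miyaoka \cite{Miy} and Claudon--H\"oring--Lin \cite{CHL}. The patching of relative K\"ahler forms is also classical, compare \cite{Fuj}. Our observation is that this method works across arbitrary singular fibers of $\pi$ because of two known facts: Matsushita's isomorphism $\cV\simeq R^1\pi_*\cO_X$, and the vanishing of the class $[\sigma]$ on every fiber. Both are used in \cite{AR,Aba} to compute $\Sha^0$, and we prove both below. For the projectivity of torsion twists we glue line bundles as in \cite[\S3.1]{Aba}, with a curvature computation in place of Raynaud's theorem. No result of \cite{Aba,AR,SV} is assumed.

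\subsubsection{Outline of the paper.} Section \ref{preliminaries} lists the general facts on Lagrangian fibrations that we quote and proves three preparatory statements. Section \ref{projective} proves Theorem \ref{main}(2). Section \ref{kahler}, which is independent of Section \ref{projective}, proves Theorems \ref{main}(1) and \ref{refined}.

\section{Preliminaries}
\label{preliminaries}

From now on $\pi\colon X\to B$ is as in Theorem \ref{main}. Since $B$ is normal and the fibers are connected, $\pi_*\cO_X=\cO_B$. Covers of $B$ are finite, and we refine them without changing notation. If a property of the $\phi_{ij}$ holds over all small neighborhoods of each point of $U_{ij}$, then after a refinement it holds over the whole of $U_{ij}$. To see this, shrink the cover and take a Lebesgue number.

\subsection{Lagrangian fibrations}

We quote two theorems.

\begin{theorem}[Matsushita \cite{Mat99,Mat00}, Shen--Yin \cite{SY}, Huybrechts--Mauri \cite{HM}]
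\label{basic}\leavevmode
\begin{enumerate}
\item Every fiber of $\pi$ has dimension $n$, and $\sigma$ restricts to zero on the smooth locus of every subvariety of a fiber.
\item The variety $B$ is projective, and $H^2(B,\cO_B)=H^3(B,\cO_B)=H^3(B,\Q)=0$.
\end{enumerate}
\end{theorem}

For possibly singular $B$ and non-projective $X$, part (1) is \cite[Lemma 1.17]{HM}, and the vanishing in (2) is contained in \cite[Proposition 1.6, Remark 1.15, Theorem 2.1]{HM}. For the projectivity of $B$ see \cite[footnote on p.~53]{AC}. Part (2) is obvious when $B=\PP^n$. According to the recent preprint \cite{OAI} the base is always $\PP^n$, but we do not use this.

\begin{theorem}[Koll\'ar \cite{Kol}, Takegoshi \cite{Tak}]
\label{torsion free}
Let $f\colon M\to S$ be a proper surjective holomorphic map from a connected K\"ahler manifold to a reduced irreducible complex space. Then the sheaves $R^qf_*K_M$ are torsion free.
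\end{theorem}

\subsubsection{}\label{detect} As $K_X$ is trivial, $R^1\pi_*\cO_X$ is torsion free. Over $B^\circ$ it is the vector bundle with fibers $H^{0,1}(F)$. Consequently, {\em a local section of $R^1\pi_*\cO_X$ is determined by its restrictions to the smooth fibers}.

\begin{lemma}
\label{sigma}
The class $[\sigma]$ restricts to zero in $H^2(F,\CC)$ for every fiber $F$ of $\pi$. Equivalently, its image in $H^0(B,R^2\pi_*\CC)$ is zero.
\end{lemma}

\begin{proof}
Put $F_0=F_{red}$ and $F_{k+1}=\operatorname{Sing}F_k$. By \cite{Loj}, $X$ has a triangulation in which every $F_k$ is a subcomplex and the open simplices are semianalytic real analytic submanifolds. Smooth forms can be integrated over such simplices, and the cochain defined by a closed form represents its de Rham class \cite{Her,BH}. Each open $2$-simplex of $F$ lies in one of the manifolds $F_k\setminus F_{k+1}$, on which $\sigma$ vanishes by Theorem \ref{basic}(1). So the cochain of $\sigma$ is zero on $F$. The two formulations are equivalent because the stalks of $R^2\pi_*\CC$ are the groups $H^2(F,\CC)$.
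\end{proof}

\subsection{Vertical vector fields}

Let $U\subset B$ be open and let $\omega$ be a K\"ahler form on $X_U$. For a vertical field $v$, the $(0,1)$-form $\iota_v\omega$ is $\bar\partial$-closed. This defines a map of sheaves on $U$,
$$
f_\omega\colon\cV\to R^1\pi_*\cO_X,\qquad v\mapsto[\iota_v\omega].
$$
The next statement is due to Matsushita \cite{Mat05}; see \cite{Ou} and \cite[\S2.1]{Aba} for singular bases. We prove it by constructing the inverse as a fiber integral.

\begin{proposition}
\label{matsushita}
The map $f_\omega$ is an isomorphism.
\end{proposition}

\begin{proof}
On a smooth fiber $F$ the class of $\omega|_F$ contains a translation invariant K\"ahler form. Hence contraction with $\omega|_F$ is a bijection $H^0(F,T_F)\to H^{0,1}(F)$. In particular, $f_\omega$ is injective.

Surjectivity is a local question, so let $U$ be connected and let $\beta$ be a $\bar\partial$-closed $(0,1)$-form on $X_U$. Over $U^{reg}$ consider the direct image
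$$
a=\pi_*(\sigma\wedge\beta\wedge\omega^{n-1}).
$$
It is a $\bar\partial$-closed current of bidegree $(1,0)$, that is, a holomorphic $1$-form. The number $c=\frac1n\int_F\omega^n>0$ is the same for all smooth fibers over $U$. Define a holomorphic vector field $v$ on $\pi^{-1}(U^{reg})$ by
$$
c\,\sigma(\,\cdot\,,v)=\pi^*a.
$$
By Theorem \ref{basic}(1) the set $\pi^{-1}(\operatorname{Sing}B)$ has codimension at least two, so $v$ extends to $X_U$.

Let $F=\pi^{-1}(b)$ be a smooth fiber, and let $w\in H^0(F,T_F)$ satisfy $[\iota_w\omega|_F]=[\beta|_F]$. Lift a vector $z\in T_bB$ to a smooth $(1,0)$-field $\tilde z$ along $F$. Since $\sigma|_F=0$, the form $\lambda=(\iota_{\tilde z}\sigma)|_F$ does not depend on the lift. It is therefore holomorphic, and $\lambda(w)$ is constant. Using $\sigma|_F=0$ again, we get
$$
a(z)=\int_F\lambda\wedge\beta\wedge\omega^{n-1}
=\int_F\lambda\wedge\iota_w\omega\wedge\omega^{n-1}
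=\frac1n\int_F\lambda(w)\,\omega^n=c\,\sigma(\tilde z,w).
$$
The vector $z$ and its lift are arbitrary, so $v=w$ along $F$. Thus $v$ is vertical, and $f_\omega(v)$ agrees with $[\beta]$ on every smooth fiber. By \ref{detect}, $f_\omega(v)=[\beta]$.
\end{proof}

\begin{lemma}
\label{flow}
For $v\in\cV(U)$ put $\gamma_v=\int_0^1\exp(tv)^*(\iota_v\omega)\,dt$. This is a $\bar\partial$-closed $(0,1)$-form which represents the section $f_\omega(v)$, and
$$
\exp(v)^*\omega-\omega=d(\gamma_v+\overline{\gamma_v}).
$$
\end{lemma}

\begin{proof}
The maps $\exp(tv)$ are holomorphic, so $\gamma_v$ is $\bar\partial$-closed of type $(0,1)$. Translations of a torus $F$ act trivially on $H^{0,1}(F)$, so $[\gamma_v]=f_\omega(v)$ by \ref{detect}. The displayed identity is the integral of Cartan's formula
$\frac{d}{dt}\exp(tv)^*\omega=d\exp(tv)^*(\iota_{v+\bar v}\,\omega)$.
\end{proof}

\section{Projective twists}
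\label{projective}

In this section we prove Theorem \ref{main}(2). Both implications come from asking whether the gluing maps can be chosen to preserve an ample line bundle.

\subsection{Translates of line bundles}

Let $\cPic^0$ be the kernel of $c_1\colon R^1\pi_*\cO_X^\times\to R^2\pi_*\Z$. For a $\bar\partial$-closed $(0,1)$-form $\beta$, let $e(\beta)$ be the trivial smooth line bundle with the holomorphic structure $\bar\partial-\sqrt{-1}\beta$. Up to a constant rescaling of $\beta$, this is the map induced by the exponential sequence. Hence $e\colon R^1\pi_*\cO_X\to\cPic^0$ is a surjective homomorphism of sheaves.

\begin{lemma}
\label{square}
Let $L$ be a line bundle on $X_U$ with a Hermitian metric of positive curvature. Then
$$
\Phi_L(g)=g^*L\otimes L^{-1}
$$
defines a surjective homomorphism $\Phi_L\colon\cA\to\cPic^0$ of sheaves on $U$.
\end{lemma}

\begin{proof}
Write the curvature of the Chern connection $\nabla$ as $\Theta=-\sqrt{-1}\omega$, so that $\omega$ is K\"ahler. Let $v$ be a vertical field. Parallel transport along its trajectories identifies $\exp(tv)^*L$ with $L$ as a smooth bundle. Under this identification the connections $\nabla_t=\exp(tv)^*\nabla$ satisfy $\frac{d}{dt}\nabla_t=\exp(tv)^*(\iota_{v+\bar v}\Theta)$. Hence
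$$
\nabla_1=\nabla-\sqrt{-1}(\gamma_v+\overline{\gamma_v}).
$$
Taking $(0,1)$-parts and using Lemma \ref{flow}, we find $\Phi_L(\exp v)=e(f_\omega(v))$. The lemma follows, because $\exp$, $e$ and $f_\omega$ are surjective homomorphisms of sheaves.
\end{proof}

The lemma is local on $B$, so it also holds for every twist of $X$.

\begin{proposition}
\label{torsion twist}
If a twist $Y$ of $X$ is projective and $\tau\in\Sha$ is torsion, then $Y^\tau$ is projective.
\end{proposition}

\begin{proof}
Let $L$ be ample on $Y$ and let $r\tau=0$ with $r>0$. Since $\Phi_{L^r}=r\Phi_L$, the map induced by $\Phi_{L^r}$ on $H^1$ kills $\tau$. By Lemma \ref{square} and the long exact sequence, $\tau$ is represented by a cocycle with values in $\ker\Phi_{L^r}$. Use this cocycle to build $p\colon Y^\tau\to B$. The bundles $L^r|_{Y_i}$ then define a global section $\ell$ of $R^1p_*\cO^\times_{Y^\tau}$. The Leray spectral sequence gives an exact sequence
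$$
\operatorname{Pic}(Y^\tau)\to H^0(B,R^1p_*\cO^\times_{Y^\tau})\to H^2(B,\cO_B^\times).
$$
By Theorem \ref{basic}(2) the last group embeds into the finite group $H^3(B,\Z)$. So a positive multiple of $\ell$ comes from a line bundle on $Y^\tau$. Locally over $B$ this bundle is a positive power of $L$, hence it is relatively ample. As $B$ is projective, so is $Y^\tau$.
\end{proof}

\subsection{Projectivity and torsion}

\subsubsection{Proof of Theorem \ref{main}(2).}\label{proof projective}
Let $X$ be projective. If $\phi$ is torsion, Proposition \ref{torsion twist} applies. Conversely, suppose that $\phi\in\Sha'$ and that $X^\phi$ is projective. The group $\Sha^0$ is a quotient of a vector space, hence divisible. We can therefore write $\phi=\psi+\tau$ with $\psi\in\Sha^0$ and $\tau$ torsion. By Proposition \ref{torsion twist}, $X^\psi=(X^\phi)^{-\tau}$ has an ample line bundle $M$. We have to show that $\psi$ is torsion.

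Represent $\psi$ by $\psi_{ij}=\exp(v_{ij})$, where $(v_{ij})$ is a cocycle in $\cV$. In the charts, $M$ is given by positive line bundles $M_i$ on $X_i$ with $\psi_{ij}^*M_j\simeq M_i$.

\medskip
{\bf Step 1.} {\em There is a class $m\in H^2(X,\Z)$ with $m|_{X_i}=c_1(M_i)$ for all $i$.}
Take a smooth partition of unity $(\rho_k)$ on $B$ subordinate to the cover. The smooth fields $w_i=\sum_k\rho_kv_{ki}$ on $X_i$ satisfy $w_j-w_i=v_{ij}$. On the fiber over $b$, the flow of $w_i$ coincides with that of the vertical holomorphic field $\sum_k\rho_k(b)v_{ki}$. Hence $\exp(w_j)=\psi_{ij}\circ\exp(w_i)$, and the maps $\kappa_i^{-1}\circ\exp(w_i)$ glue to a diffeomorphism $D\colon X\to X^\psi$. Each $\exp(w_i)$ is isotopic to the identity of $X_i$, so we can take $m=D^*c_1(M)$.

\medskip
{\bf Step 2.} {\em After replacing $M$ by a power, there is a line bundle $L$ on $X$ such that each $L\otimes M_i^{-1}$ defines a section of $\cPic^0$ over $U_i$.}
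We use a piece of linear algebra that also appears in \cite[\S2.2]{Aba}. Let $W\subset H^2(X,\Q)$ consist of the classes that vanish on every fiber. For an ample class $h$, the pairing $\int_Xxyh^{2n-2}$ is non-degenerate on $H^2(X,\Q)$ and on $NS_\Q(X)$. By Lemma \ref{sigma} we have $[\sigma]\in W\otimes\CC$. So classes in $W^\perp$ have no $(0,2)$-part, which means that $W^\perp\subset NS_\Q(X)$. It follows that $NS_\Q(X)^\perp\subset W$ and
$$
H^2(X,\Q)=NS_\Q(X)+W.
$$
After passing to a power of $M$, we thus find $L$ such that $c_1(L)-m$ is torsion on every fiber. The corresponding section of $R^2\pi_*\Z$ has torsion germs, so it is torsion because $B$ is compact. Replacing $L$ and $M$ by a common power makes it zero.

\medskip
{\bf Step 3.} Apply Lemma \ref{square} to $M_i$. After a refinement we obtain $g_i\in\cA(U_i)$ with $g_i^*M_i\simeq L|_{X_i}$. The cocycle $\psi'_{ij}=g_j^{-1}\circ\psi_{ij}\circ g_i$ still represents $\psi$, and $(\psi'_{ij})^*L\simeq L$ on $X_{ij}$. On a smooth fiber $F$ the bundle $L|_F$ is ample. The translations preserving it form a finite group of order $d=\chi(F,L|_F)^2$ \cite[\S16]{Mum}, and $d$ does not depend on $F$. Hence $(\psi'_{ij})^d$ is the identity on all smooth fibers, and so on $X_{ij}$. We conclude that $d\psi=0$.\qed

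\section{K\"ahler twists}
\label{kahler}

In this section we prove Theorem \ref{refined}, which contains Theorem \ref{main}(1). Fix a K\"ahler form $\omega$ on $X$. We first look for gluing maps that preserve $\omega$ up to $\partial\bar\partial$-exact forms. The obstruction is additive in $\phi$, lies in a real vector space, and vanishes on $\Sha^0$. It must then vanish on $\Sha'$. After that we patch the copies of $\omega$ on the charts.

\subsection{Choice of a cocycle}

The natural map $R^1\pi_*\R\to R^1\pi_*\cO_X$ sends the class of a closed real $1$-form $\alpha$ to $[\alpha^{0,1}]$. Let $\cQ$ be its cokernel. It is a sheaf of real vector spaces.

\begin{lemma}
\label{real square}
The rule $\exp(v)\mapsto f_\omega(v)$ defines a surjective homomorphism of sheaves $\Phi_\omega\colon\cA\to\cQ$. If $\Phi_\omega(g)=0$, then locally over $B$ we have $g^*\omega-\omega=\ddb u$ for a smooth real function $u$.
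\end{lemma}

\begin{proof}
If $\exp(v)$ is the identity, the real form $\gamma_v+\overline{\gamma_v}$ is closed by Lemma \ref{flow}, so $f_\omega(v)=[\gamma_v]$ is zero in $\cQ$. Thus $\Phi_\omega$ is well defined. It is surjective by Proposition \ref{matsushita}.

Suppose that $\Phi_\omega(g)=0$. Locally over $B$ we can write $g=\exp(v)$ and $\gamma_v=\alpha^{0,1}+\bar\partial h$, with $\alpha$ a closed real $1$-form and $h$ a smooth function. By Lemma \ref{flow},
\[
g^*\omega-\omega=d(\alpha+\bar\partial h+\partial\bar h)=\ddb(2\operatorname{Im}h).\qedhere
\]
\end{proof}

The next lemma is a version with real coefficients of the computation of $\Sha^0$ in \cite[\S4]{AR} and \cite[\S2.2]{Aba}.

\begin{lemma}
\label{real classes}
The map $H^1(B,R^1\pi_*\R)\to H^1(B,R^1\pi_*\cO_X)$ is surjective. Consequently, the map $H^1(B,R^1\pi_*\cO_X)\to H^1(B,\cQ)$ is zero.
\end{lemma}

\begin{proof}
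For a sheaf $\mathcal F$ on $X$, let $N(\mathcal F)$ be the kernel of $H^2(X,\mathcal F)\to H^0(B,R^2\pi_*\mathcal F)$. The Leray spectral sequence gives an exact sequence, natural in $\mathcal F$,
$$
N(\mathcal F)\to H^1(B,R^1\pi_*\mathcal F)\to H^3(B,\pi_*\mathcal F).
$$
Since $H^3(B,\cO_B)=0$, any $\xi\in H^1(B,R^1\pi_*\cO_X)$ comes from an element $t\bar\sigma$ of $N(\cO_X)\subset H^2(X,\cO_X)=\CC\bar\sigma$. The real class $[t\bar\sigma+\bar t\sigma]$ maps to $t\bar\sigma$, and it lies in $N(\R)$ by Lemma \ref{sigma}. Its image in $H^1(B,R^1\pi_*\R)$ is a preimage of $\xi$.
\end{proof}

\begin{proposition}
\label{cocycle}
Every $\phi\in\Sha'$ is represented by a cocycle $(\phi_{ij})$ such that $\phi_{ij}^*\omega-\omega=\ddb u_{ij}$ for smooth real functions $u_{ij}$ on $X_{ij}$.
\end{proposition}

\begin{proof}
Lemma \ref{real square} gives an exact sequence
$$
H^1(B,\ker\Phi_\omega)\to\Sha\xrightarrow{\ o\ }H^1(B,\cQ).
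$$
The composite $H^1(B,\cV)\to\Sha\to H^1(B,\cQ)$ factors through the zero map of Lemma \ref{real classes}. So $o$ vanishes on $\Sha^0$. Its target is a real vector space, hence $o$ vanishes on $\Sha'$ too. Thus $\phi$ is represented by a cocycle with values in $\ker\Phi_\omega$. It remains to apply the second assertion of Lemma \ref{real square} and to refine the cover.
\end{proof}

\subsection{Gluing K\"ahler forms}

\begin{proposition}
\label{gluing}
Let $p\colon Y\to B$ be a twist of $X$. Suppose that the open sets $Y_i$ carry K\"ahler forms $\omega_i$ with $\omega_j-\omega_i=\ddb u_{ij}$ for smooth real functions $u_{ij}$ on $Y_{ij}$. Then $Y$ has a K\"ahler form. After a refinement, this form differs from $\omega_i$ on $Y_i$ by $\ddb$ of a smooth real function.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\em We may assume that $(u_{ij})$ is a cocycle.}
Let $\mathcal P$ be the sheaf of functions on $B$ that are locally real parts of holomorphic functions. The exact sequence
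$$
0\to\sqrt{-1}\,\R\to\cO_B\xrightarrow{\operatorname{Re}}\mathcal P\to0
$$
and Theorem \ref{basic}(2) show that $H^2(B,\mathcal P)=0$.

Every real pluriharmonic function $u$ on $Y_U$ is the pullback of a section of $\mathcal P$. Indeed, $u$ is constant on each fiber $F$ by the maximum principle. For $x\in F$, let $h_x$ be the unique holomorphic germ at $x$ with $\operatorname{Re}h_x=u$ and $h_x(x)\in\R$. Its real part is constant on $F$, so $h_x$ is constant on $F$ near $x$. By uniqueness, the germs $h_x$ glue to a holomorphic function on a neighborhood of $F$. This function comes from $B$, because $p$ is proper and $p_*\cO_Y=\cO_B$.

Choose the $u_{ij}$ so that $u_{ji}=-u_{ij}$. The functions $u_{ij}+u_{jk}+u_{ki}$ are pluriharmonic, so they form a $2$-cocycle with values in $\mathcal P$. After a refinement it is the coboundary of a $1$-cochain in $\mathcal P$. Subtracting this cochain from $(u_{ij})$ leaves $\ddb u_{ij}$ unchanged and makes $(u_{ij})$ a cocycle.

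\medskip
{\bf Step 2.} {\em There is a closed $(1,1)$-form on $Y$ that is positive along the fibers.}
Embed $B$ into $\PP^N$ and regard $p$ as a map to $\PP^N$. Take a partition of unity $(\rho_k)$ on $B$, subordinate to the cover and consisting of restrictions of smooth functions on $\PP^N$. On $Y_i$ put
$$
\theta_i=\omega_i+\ddb\Big(\sum_k(p^*\rho_k)\,u_{ik}\Big).
$$
Since $u_{ik}-u_{jk}=u_{ij}$, we have $\theta_i=\theta_j$ on $Y_{ij}$. So the $\theta_i$ define a closed real $(1,1)$-form $\theta$ on $Y$.

Let $y\in Y_i$, possibly on a singular fiber, and let $K_y\subset T_yY$ be the kernel of $dp_y$. The forms $p^*\partial\rho_k$, $p^*\bar\partial\rho_k$ and $p^*\partial\bar\partial\rho_k$ vanish on $K_y$. By the Leibniz rule,
$$
\theta|_{K_y}=\Big(\omega_i+\sum_k\rho_k(p(y))\,(\omega_k-\omega_i)\Big)\Big|_{K_y}=\sum_k\rho_k(p(y))\,\omega_k|_{K_y},
$$
and this is positive definite.

\medskip
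{\bf Step 3.} Let $\eta$ be the pullback to $Y$ of the Fubini--Study form. It is semipositive, and its null space at $y$ is $K_y$. View $\theta$ and $\eta$ as functions on the unit sphere bundle of some Hermitian metric on $Y$. By Step 2, $\eta$ is strictly positive on the compact set $\{\theta\le0\}$. Hence $\theta+C\eta$ is a K\"ahler form for $C\gg0$. The last assertion holds because the Fubini--Study form has local potentials on $\PP^N$.
\end{proof}

\subsubsection{Proof of Theorems \ref{main}(1) and \ref{refined}.}\label{proof kahler}
Build $X^\phi$ from the cocycle of Proposition \ref{cocycle}, and put $\omega_i=\kappa_i^*\omega$. Then
$$
\omega_j-\omega_i=\kappa_i^*(\phi_{ij}^*\omega-\omega)=\ddb(\kappa_i^*u_{ij}),
$$
so Proposition \ref{gluing} provides the required K\"ahler form on $X^\phi$.\qed

\end{document}
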